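\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\bfk}{\mathbf{k}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\caln}{\mathcal{N}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\su}{\mathrm{BSu}}
\newcommand{\rb}{\mathrm{RB}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\ot}{\otimes}

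\begin{document}

\title[Splitting, envelopes and nilpotent algebras]{Splitting of operations, universal envelopes and nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in characteristic zero, the embedding problem for a morphism $\calp\to\calq$ of connected operads, with $\calp$ of finite type, is decided by the finite-dimensional nilpotent algebras. If these all embed in $\calq$-algebras, then every $\calp$-algebra does. This leads to a necessary and sufficient condition in terms of central extensions. The proof rests on a commutative nil algebra whose unital extension has no higher Hochschild homology. For the splitting of operations, we obtain finite-dimensional nilpotent Jordan, alternative, Poisson and commutative algebras that cannot be split even after being enlarged. We also determine which commutative algebras embed in Zinbiel algebras.
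\end{abstract}

\keywords{operad, successor, universal envelope, nilpotent algebra, cotangent complex, Zinbiel algebra, pre-Jordan algebra}

\maketitle

\tableofcontents

\section{Introduction}

Bai, Bellier, Guo and Ni~\cite{BBGN} attached to each binary operad $\calp$ its bisuccessor $\su(\calp)$, in which every operation of $\calp$ is written as a sum of two. Dendriform, pre-Lie, Zinbiel and pre-Jordan algebras arise in this way, and for quadratic $\calp$ the bisuccessor is the Manin black product with $\mathit{PreLie}$. The construction comes with two morphisms
$$\calp\longrightarrow \su(\calp)\longrightarrow \rb_0(\calp),$$
where $\rb_0(\calp)$ encodes $\calp$-algebras with a Rota-Baxter operator of weight zero. For each morphism one wants to know which algebras over the source embed in algebras over the target. Gubarev and Kolesnikov~\cite{GK} showed that for the second morphism all of them do.

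The first morphism asks which algebras can be split. For Lie algebras, the existence of a splitting on the algebra itself is the algebraic form of Milnor's problem on affine structures~\cite{Mi}, and Benoist~\cite{Be} found a nilpotent Lie algebra that has none. Every Lie algebra can nevertheless be split after it is enlarged. The same question for commutative algebras was studied by Alhussein and Kolesnikov~\cite{AK}.

These are instances of the speciality problem for a morphism of operads $\varphi:\calp\to\calq$. Injectivity of $\varphi$ does not guarantee that all $\calp$-algebras embed, as Cohn~\cite{Co} showed for the identities of special Jordan algebras. The usual sufficient condition is the Poincar\'e-Birkhoff-Witt property~\cite{MSh}, which Dotsenko and Tamaroff~\cite{DT} identified with freeness of $\calq$ as a right $\calp$-module.

\smallskip

The purpose of this paper is to give conditions that are both necessary and sufficient. Write $U(A)$ for the universal enveloping $\calq$-algebra of a $\calp$-algebra $A$. The remaining terms are recalled in Section~\ref{sec:env}.

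\begin{theorem}\label{thm:main}
Let $\varphi:\calp\to\calq$ be a morphism of connected operads over a field $\bfk$ of characteristic zero, with $\calp$ of finite type. The following statements are equivalent.
\begin{enumerate}
\item\label{it:all} Every $\calp$-algebra embeds in a $\calq$-algebra.
\item\label{it:nil} Every finite-dimensional nilpotent $\calp$-algebra embeds in a $\calq$-algebra.
\item\label{it:cent} For every finite-dimensional nilpotent $\calp$-algebra $A$, every central extension of $A$ by $\bfk$ is the pullback of a central extension of the $\calq$-algebra $U(A)$ by $\bfk$.
\end{enumerate}
\end{theorem}

There is also a version for a single algebra. We construct one commutative nil algebra $\frakm$, independent of the operads, such that
$$A \text{ embeds in a $\calq$-algebra}\iff A\ot\frakm \text{ embeds in a $\calq$-algebra}.$$
Thus an obstruction carried by an idempotent, or by a simple algebra such as the octonions, always reappears in a finite-dimensional nilpotent algebra.

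The theorem cannot be reduced to graded algebras. Every positively graded algebra can be split, whereas the commutative algebra $\bfk$ lies in no split algebra. So ``nilpotent'' cannot be replaced by ``positively graded'' in~(\ref{it:nil}), and $\frakm$ cannot be replaced by an algebra of truncated polynomials. We obtain $\frakm$ from the idempotents of a ring of characteristic two. Its unital extension has vanishing cotangent complex, and this produces tensors in $\frakm^{\ot m}$ that multiply like the tensor powers of an idempotent.

Our results concern embeddings. They do not decide when an algebra can be split without being enlarged, and we give no bound on the dimensions of the nilpotent algebras that the proof produces.

\smallskip

The paper is organized as follows. Section~\ref{sec:env} recalls universal envelopes and describes splittings by derivations. Section~\ref{sec:nil} constructs the algebra $\frakm$. In Section~\ref{sec:transfer} we prove a direct summand theorem for right modules and deduce Theorem~\ref{thm:main}. Section~\ref{sec:app} applies these results to bisuccessors.

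\section{Universal envelopes and splittings}\label{sec:env}

In this section we fix the terminology and isolate an obstruction to splitting. Throughout, $\bfk$ is a field of characteristic zero. We follow~\cite{LV} for operads.

\subsection{Universal envelopes}

An operad $\calp$ is {\bf connected} if $\calp(0)=0$ and $\calp(1)=\bfk\,\id$. All our operads are connected, so their algebras are not required to have units. We call $\calp$ of {\bf finite type} if each $\calp(n)$ is finite-dimensional.

\begin{defn}
Let $A$ be a $\calp$-algebra.
\begin{enumerate}
\item $A$ is {\bf nilpotent} if all operations of sufficiently large arity vanish on it.
\item An element $c\in A$ is {\bf central} if every operation of arity at least two vanishes when one of its arguments is $c$.
\item A {\bf central extension} of $A$ by $\bfk$ is a surjection of $\calp$-algebras $\widetilde A\to A$ whose kernel is spanned by a nonzero central element.
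\end{enumerate}
\end{defn}

Let $\caln$ be a right $\calp$-module, always with $\caln(0)=0$. Write $\nu[a_1,\dots,a_m]$ for the class of $\nu\ot a_1\ot\dots\ot a_m$ in $\caln(m)\ot_{\BS_m}A^{\ot m}$. The relative composite $\caln\circ_\calp A$ is the quotient of $\bigoplus_{m\geq1}\caln(m)\ot_{\BS_m}A^{\ot m}$ by the relations
\begin{equation}\label{eq:rel}
(\nu\circ_1\mu)[a_1,\dots,a_m]=\nu[\mu(a_1,\dots,a_r),a_{r+1},\dots,a_m]
\end{equation}
for $\mu\in\calp(r)$ and $\nu\in\caln(m-r+1)$. It is functorial in $\caln$ and $A$, it commutes with filtered colimits in $A$, and $\calp\circ_\calp A=A$.

A morphism $\varphi:\calp\to\calq$ makes $\calq$ a right $\calp$-module, and $U(A):=\calq\circ_\calp A$ is the universal enveloping $\calq$-algebra of $A$~\cite{Fr,LV}. The canonical map $A\to U(A)$ is induced by $\varphi$.

\begin{defn}
A $\calp$-algebra $A$ is {\bf $\varphi$-special} if it embeds, as a $\calp$-algebra, in a $\calq$-algebra. Equivalently, $A\to U(A)$ is injective.
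\end{defn}

If $C$ is a commutative associative algebra, then $A\ot C$ is a $\calp$-algebra with
$$\mu(a_1\ot x_1,\dots,a_n\ot x_n)=\mu(a_1,\dots,a_n)\ot x_1\cdots x_n.$$

\subsection{Splittings and constants}

Let $\calp$ be a binary operad. For each generating operation $\omega$, the operad $\su(\calp)$ has two operations $\prec_\omega$ and $\succ_\omega$. For each relation $r$ of $\calp$ and each variable $x$ of $r$, it has a relation $\su_x(r)$. In this relation an occurrence of $\omega$ becomes $\prec_\omega$ if its left argument contains $x$, becomes $\succ_\omega$ if its right argument contains $x$, and becomes $\prec_\omega+\succ_\omega$ otherwise. The assignment $\omega\mapsto{\prec_\omega}+{\succ_\omega}$ defines a morphism $\calp\to\su(\calp)$. See~\cite[Section~2]{BBGN}.

A {\bf module} over a $\calp$-algebra $A$ is a space $M$ together with a $\calp$-algebra structure on $A\oplus M$ in which $A$ is a subalgebra and $M$ is an ideal of square zero. A linear map $\delta:A\to M$ is a {\bf derivation} if $a\mapsto(a,\delta a)$ is a homomorphism.

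\begin{defn}
\begin{enumerate}
\item A $\calp$-algebra is {\bf split} if it is obtained from a $\su(\calp)$-algebra by restriction along $\calp\to\su(\calp)$.
\item An element of a $\calp$-algebra $A$ is a {\bf constant} if it is killed by every derivation from $A$ to an $A$-module.
\end{enumerate}
\end{defn}

The next description is standard.

\begin{lemma}\label{le:split}
A $\calp$-algebra $A$ is split if and only if it has a bijective derivation to some module. Consequently, an algebra with a nonzero constant embeds in no split algebra.
\end{lemma}

\begin{proof}
Let $M$ be a copy of the vector space $A$. Giving operations $\prec_\omega,\succ_\omega$ on $A$ is the same as giving actions $\omega(m,a)=m\prec_\omega a$ and $\omega(a,m)=a\succ_\omega m$ of $A$ on $M$. The equation $\omega={\prec_\omega}+{\succ_\omega}$ is the Leibniz rule for the identity map $A\to M$. When it holds, $\su_x(r)$ is the value of $r$ on $A\oplus M$ with $x$ in $M$ and the other variables in $A$. So the relations of $\su(\calp)$ say exactly that $M$ is a module. For the last assertion, restrict a bijective derivation to the subalgebra.
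\end{proof}

\begin{exam}
A graded algebra $A=\bigoplus_{i\geq1}A_i$ is split, since multiplication by $i$ on $A_i$ is a bijective derivation. An associative algebra is split by $x\prec y=xy$ and $x\succ y=0$. Its commutator Lie algebra is split as well, because associative algebras are pre-Lie. Hence every Lie algebra embeds in a split Lie algebra.
\end{exam}

\section{A nil algebra with vanishing cotangent complex}\label{sec:nil}

We now construct the algebra $\frakm$. The only facts from this section used later are that $\frakm$ is locally nilpotent and Proposition~\ref{pp:weights}.

\subsection{The algebra of idempotents of a ring}

Two idempotents $e,f$ of a ring are {\bf orthogonal} if $ef=fe=0$.

\begin{defn}
Let $\Lambda$ be a nonzero associative unital algebra over $\FF_2$. Let $R(\Lambda)$ be the $\bfk$-vector space with a basis $[e]$ indexed by the idempotents $e\in\Lambda$, with the product
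$$[e]\,[f]=\begin{cases}[e+f],&\text{if $e$ and $f$ are orthogonal},\\ 0,&\text{otherwise.}\end{cases}$$
\end{defn}

If $e$ and $f$ are orthogonal, then an idempotent is orthogonal to $e+f$ if and only if it is orthogonal to both. Hence $R(\Lambda)$ is commutative and associative, with unit $[0]$. The elements $[e]$ with $e\neq0$ span an ideal of codimension one, and each of them has square zero. So this ideal is locally nilpotent: each of its finitely generated subalgebras is nilpotent.

Let $W$ be an $\FF_2$-vector space of countably infinite dimension and let $E=\End(W)$. Define
$$\Lambda_\infty:=\varinjlim_n E^{\ot n},\qquad R:=R(\Lambda_\infty)=\bfk\oplus\frakm.$$
Here the tensor powers are over $\FF_2$, the transition maps are $x\mapsto x\ot1$, and $\frakm$ is the span of the $[e]$ with $e\neq0$.

\subsection{Measures on idempotents}

A {\bf measure} on $E$ is a function $\theta$ from the idempotents of $E$ to a $\bfk$-vector space such that $\theta(e+f)=\theta(e)+\theta(f)$ whenever $e$ and $f$ are orthogonal. The following lemma is in the spirit of Greechie's orthomodular lattices without states~\cite{Gr}.

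\begin{lemma}\label{le:measure}
Every measure $\theta$ on $E$ satisfies $\theta(1)=0$.
\end{lemma}

\begin{proof}
Let $e$ be an idempotent with infinite-dimensional image. The idempotents with the same image are the elements $e+x$ with $x\in eE(1-e)$, and we regard such an $x$ as a linear map $\ker e\to\im\, e$. Put $\psi(x)=\theta(e+x)-\theta(e)$.

If $e=p+q$ with $p,q$ orthogonal idempotents, then the right-hand sides of
\begin{gather*}
e+x=(p+px)+(q+qx),\\
e+px=(p+px)+q,\qquad e+qx=p+(q+qx)
\end{gather*}
are sums of two orthogonal idempotents. It follows that $\psi(x)=\psi(px)+\psi(qx)$. In other words, $\psi(x'+x'')=\psi(x')+\psi(x'')$ whenever $x'$ and $x''$ take values in complementary subspaces of $\im\,e$.

Identify $\im\,e$ with $W\oplus W$ and let $u:\ker e\to W$ be linear. The maps $(u,0)$, $(0,u)$ and $(u,u)$ take values in three pairwise complementary subspaces. In characteristic two, each of them is the sum of the other two. So each of the three values of $\psi$ is the sum of the other two. Since $\bfk$ has characteristic zero, all three values vanish. Therefore $\psi(u,v)=\psi(u,0)+\psi(0,v)=0$ for all $u,v$.

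Thus idempotents with the same infinite-dimensional image have the same measure. Passing to $1-e$, we obtain the same statement for kernels.

Now suppose that $W_1=\im\,e$ and $W_2=\ker e$ are both infinite-dimensional. The graph $D$ of an isomorphism $W_1\to W_2$ is a complement of both. Describing an idempotent by its image and its kernel, we see that
$$(W_1,W_2),\quad (W_1,D),\quad (W_2,D),\quad (W_2,W_1)$$
all have the same measure. Hence $\theta(e)=\theta(1-e)=\frac12\theta(1)$. Finally, $1$ is a sum of three pairwise orthogonal idempotents of infinite rank. So $\theta(1)=\frac32\theta(1)$, and $\theta(1)=0$.
\end{proof}

\subsection{The cotangent complex}

For a unital commutative $\bfk$-algebra $S$, let $\LL_S$ be its cotangent complex over $\bfk$, and put $D_q(S)=H_q(\LL_S)$. We use the following results of Andr\'e and Quillen. See~\cite{Qu} and~\cite[Section~3.5]{Lo}.
\begin{itemize}
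\item[(i)] The functor $D_q$ commutes with filtered colimits.
\item[(ii)] The inclusions of the two factors induce an isomorphism
$$(D_q(S)\ot T)\oplus(S\ot D_q(T))\cong D_q(S\ot T),$$
natural in $S$ and $T$.
\item[(iii)] In characteristic zero,
$$\Tor^{S\ot S}_n(S,S)\cong\bigoplus_{i=0}^n H_{n-i}\big(\textstyle\bigwedge^i\LL_S\big),$$
where the exterior powers are derived.
\end{itemize}

\begin{theorem}\label{thm:cot}
The cotangent complex of $R$ is acyclic, and $\Tor^{R\ot R}_n(R,R)=0$ for all $n>0$.
\end{theorem}

\begin{proof}
The second assertion follows from the first and (iii). For the first, let $\Lambda=E^{\ot n}$, $S=R(\Lambda)$ and $S'=R(\Lambda\ot E)$. Every nonzero idempotent $\epsilon\in E$ gives a homomorphism
$$h_\epsilon:S\to S',\qquad [e]\mapsto[e\ot\epsilon],$$
because $e\ot\epsilon$ and $f\ot\epsilon$ are orthogonal exactly when $e$ and $f$ are. The algebra $R$ is the colimit along the maps $h_1$. By (i), it suffices to show that $h_1$ induces zero on every $D_q$.

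Let $\Delta_r:S\to S^{\ot r}$ be the homomorphism $[e]\mapsto[e]^{\ot r}$. For pairwise orthogonal nonzero idempotents $\epsilon_1,\dots,\epsilon_r$ of $E$, let $h_{\epsilon_1,\dots,\epsilon_r}:S^{\ot r}\to S'$ be the homomorphism that equals $h_{\epsilon_j}$ on the $j$-th factor. Then
\begin{equation}\label{eq:diag}
h_{\epsilon_1,\dots,\epsilon_r}\circ\Delta_r=h_{\epsilon_1+\dots+\epsilon_r}.
\end{equation}
By (ii), $D_q(S^{\ot r})$ is the direct sum of $r$ summands, one for each factor. Let $\pi_1,\dots,\pi_r$ be the corresponding projectors.

Fix $\alpha\in D_q(S)$. Define a function with values in $D_q(S')$ by $\theta(0)=0$, $\theta(1)=(h_1)_*\alpha$ and
$$\theta(\epsilon)=(h_{\epsilon,1-\epsilon})_*\,\pi_1\,(\Delta_2)_*\alpha,\qquad \epsilon\neq0,1.$$
Suppose that $1=\epsilon_1+\dots+\epsilon_r$, where $r\geq2$ and the idempotents are nonzero and pairwise orthogonal. By Eq.~\eqref{eq:diag},
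$$\theta(1)=\sum_{j=1}^r(h_{\epsilon_1,\dots,\epsilon_r})_*\,\pi_j\,(\Delta_r)_*\alpha.$$
We have $\Delta_r=(\id\ot\Delta_{r-1})\circ\Delta_2$. By naturality in (ii), the map $(\id\ot\Delta_{r-1})_*$ commutes with $\pi_1$. By Eq.~\eqref{eq:diag},
$$h_{\epsilon_1,\dots,\epsilon_r}\circ(\id\ot\Delta_{r-1})=h_{\epsilon_1,1-\epsilon_1}.$$
So the first term of the sum is $\theta(\epsilon_1)$. Since $\Delta_r$ is invariant under permutations of the factors, the $j$-th term is $\theta(\epsilon_j)$. Thus $\theta(1)=\sum_j\theta(\epsilon_j)$.

Comparing the decompositions $(\epsilon,\epsilon',1-\epsilon-\epsilon')$ and $(\epsilon+\epsilon',1-\epsilon-\epsilon')$, with zero terms omitted, shows that $\theta$ is a measure. Lemma~\ref{le:measure} now gives $(h_1)_*\alpha=0$.
\end{proof}

\begin{remark}
Gabber constructed a non-reduced algebra in characteristic zero whose K\"ahler differentials vanish; see~\cite{MS}. Bhatt asked whether an algebra with acyclic cotangent complex over a field of characteristic zero must be ind-\'etale; see~\cite{MM}. The algebra $R$ is not reduced, so it is not ind-\'etale. We use $R$ as a tool and make no claim of priority for this consequence.
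\end{remark}

\subsection{Coherent weights}

A surjection $\gamma:\{1,\dots,m\}\to\{1,\dots,m'\}$ induces a map $\gamma_*:R^{\ot m}\to R^{\ot m'}$ that multiplies the factors in each fiber.

\begin{defn}
A finite or infinite sequence $F_1,F_2,\dots$ with $F_m\in R^{\ot m}$ is {\bf coherent} if $\gamma_*F_m=F_{m'}$ for every surjection $\gamma$, including the bijections.
\end{defn}

The tensor powers of an idempotent have this property. Geometrically, a coherent sequence is a function on the Ran space of $\mathrm{Spec}\,R$, the space of its nonempty finite subsets~\cite{BD}.

\begin{lemma}\label{le:extend}
For $m\geq3$, every coherent sequence $F_1,\dots,F_{m-1}$ extends to a coherent sequence $F_1,\dots,F_m$.
\end{lemma}

\begin{proof}
Let $S=R^{\ot m}$, and let $G$ be the set of edges of the complete graph on $\{1,\dots,m\}$. For $H\subseteq G$, let $S_H$ be the quotient of $S$ obtained by multiplying the factors in each connected component of $H$. Write $S_g$ for $S_{\{g\}}$.

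We first show that
\begin{equation}\label{eq:tor}
S_H\ot^{\mathbf L}_S S_g\simeq S_{H\cup\{g\}}.
\end{equation}
Let $g=\{i,j\}$, and let $R\ot R$ act through the factors $i$ and $j$. Since $S$ is free over $R\ot R$, the left-hand side is $S_H\ot^{\mathbf L}_{R\ot R}R$. If $i$ and $j$ lie in different components of $H$, then $S_H$ is free over $R\ot R$, and Eq.~\eqref{eq:tor} follows. Otherwise $R\ot R$ acts on $S_H$ through $R$, and Theorem~\ref{thm:cot} gives
$$S_H\ot^{\mathbf L}_{R\ot R}R\simeq S_H\ot^{\mathbf L}_R\big(R\ot^{\mathbf L}_{R\ot R}R\big)\simeq S_H=S_{H\cup\{g\}}.$$

For each $g\in G$, place the complex $S\to S_g$ in cohomological degrees $0$ and $1$. The tensor product of these complexes over $S$ is the \v{C}ech complex
\begin{equation}\label{eq:cech}
S\longrightarrow\bigoplus_{g}S_g\longrightarrow\bigoplus_{|H|=2}S_H\longrightarrow\cdots.
\end{equation}
By Eq.~\eqref{eq:tor}, each $S_H$ is the derived tensor product of the $S_g$ with $g\in H$. So~\eqref{eq:cech} also computes the derived tensor product of the complexes $S\to S_g$. Each of these is quasi-isomorphic to its kernel, a module in degree $0$. A derived tensor product of modules has no cohomology in positive degrees. Hence~\eqref{eq:cech} is exact in degree $1$.

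Each $S_g$ is a copy of $R^{\ot(m-1)}$ and contains the symmetric tensor $F_{m-1}$. For $g\neq g'$, the two copies have the same image $F_{m-2}$ in $S_{\{g,g'\}}\cong R^{\ot(m-2)}$. By exactness, some $F\in S$ maps to $F_{m-1}$ in every $S_g$. The average of $F$ over $\BS_m$ is the required $F_m$.
\end{proof}

Let $X_m$ be the set of tuples $\mathbf e=(e_1,\dots,e_m)$ of nonzero, pairwise orthogonal idempotents of $\Lambda_\infty$ with sum $1$.

\begin{prop}\label{pp:weights}
There are finitely supported functions $w_m:X_m\to\bfk$, $m\geq1$, such that the tensors
$$t_m=\sum_{\mathbf e\in X_m}w_m(\mathbf e)\,[e_1]\ot\dots\ot[e_m]\in\frakm^{\ot m}$$
form a coherent sequence with $t_1=[1]$. In particular, $\sum_{\mathbf e}w_m(\mathbf e)=1$ for every $m$.
\end{prop}

\begin{proof}
Choose an idempotent $e\neq0,1$, and put
$$F_1=[1],\qquad F_2=\tfrac12\big([e]\ot[1-e]+[1-e]\ot[e]\big).$$
By Lemma~\ref{le:extend}, this extends to an infinite coherent sequence. Let $\chi:R\to\bfk$ be the homomorphism with kernel $\frakm$, and set
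$$F'_m=F_m-(\id^{\ot m}\ot\chi)F_{m+1}.$$
This sequence is coherent, and $F'_1=[1]$.

The map $\chi\ot\chi$ is multiplication followed by $\chi$. So, by coherence of the $F_m$, applying $\chi$ to the last factor of $F'_m$ gives zero. As $F'_m$ is symmetric, it lies in $\frakm^{\ot m}$.

Finally, project $\frakm^{\ot m}$ onto the span of the basis tensors whose factors have product $[1]$, sending the other basis tensors to zero. The tensors that remain are those indexed by $X_m$. These projections commute with all $\gamma_*$, because $\gamma_*$ sends a basis tensor to zero or to a basis tensor and preserves the product of the factors. We take $t_m$ to be the projection of $F'_m$. Multiplying all its factors gives the last assertion.
\end{proof}

\section{Universal envelopes and nilpotent algebras}\label{sec:transfer}

In this section we compare a $\calp$-algebra $A$ with the locally nilpotent algebra $A\ot\frakm$. We abbreviate $a\ot[e]$ to $ae$, and we let $\lambda:\frakm\to\bfk$ be the coefficient of $[1]$.

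\subsection{A direct summand theorem}

In general there is no nonzero homomorphism from $A$ to $A\ot\frakm$. For the functors defined by right modules, the weights of Proposition~\ref{pp:weights} take the place of one.

\begin{theorem}\label{thm:summand}
For every right $\calp$-module $\caln$ and every $\calp$-algebra $A$, the formula
\begin{equation}\label{eq:i}
\iota\big(\nu[a_1,\dots,a_m]\big)=\sum_{\mathbf e\in X_m}w_m(\mathbf e)\,\nu[a_1e_1,\dots,a_me_m]
\end{equation}
defines a linear map $\iota:\caln\circ_\calp A\to\caln\circ_\calp(A\ot\frakm)$. It has a left inverse, and both maps are natural in $\caln$ and $A$. For $\caln=\calp$, we have $\iota(a)=a\ot[1]$.
\end{theorem}

\begin{proof}
Since $t_m$ is symmetric, Eq.~\eqref{eq:i} is well defined on $\caln(m)\ot_{\BS_m}A^{\ot m}$. Apply it to the left-hand side of Eq.~\eqref{eq:rel}, and then use the same relation for $A\ot\frakm$. The result is
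$$\sum_{\mathbf e\in X_m}w_m(\mathbf e)\,\nu\big[\mu(a_1,\dots,a_r)\ot[e_1]\cdots[e_r],\ a_{r+1}e_{r+1},\dots,a_me_m\big].$$
Multiplying the first $r$ factors of $t_m$ gives $t_{m-r+1}$. So this sum is the image of the right-hand side of Eq.~\eqref{eq:rel}, and $\iota$ is well defined.

In the other direction, for $x_1,\dots,x_m\in\frakm$ put
$$\rho\big(\nu[a_1\ot x_1,\dots,a_m\ot x_m]\big)=\lambda(x_1\cdots x_m)\,\nu[a_1,\dots,a_m].$$
This respects the defining relations because $\frakm$ is commutative and associative. We have $\rho\iota=\id$ because $\sum_{\mathbf e}w_m(\mathbf e)=1$. Naturality and the last assertion follow from the formulas.
\end{proof}

\begin{lemma}\label{le:local}
If $\calp$ is of finite type, then $A\ot\frakm$ is the filtered union of its finite-dimensional nilpotent subalgebras.
\end{lemma}

\begin{proof}
A finitely generated subalgebra lies in $A\ot\frakm_0$ for a finitely generated subalgebra $\frakm_0$ of $\frakm$. Since $\frakm_0$ is nilpotent, so is this subalgebra. It is therefore spanned by the values of operations of bounded arity on finitely many generators, and so it is finite-dimensional.
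\end{proof}

\begin{coro}\label{co:exact}
Let $\calp$ be of finite type, and let $\caln'\to\caln\to\caln''$ be a complex of right $\calp$-modules. If
$$\caln'\circ_\calp A\longrightarrow\caln\circ_\calp A\longrightarrow\caln''\circ_\calp A$$
is exact for every finite-dimensional nilpotent $A$, then it is exact for every $A$.
\end{coro}

\begin{proof}
The sequence is exact for $A\ot\frakm$, by Lemma~\ref{le:local} and passage to the filtered colimit. By Theorem~\ref{thm:summand}, the sequence for $A$ is a direct summand of it.
\end{proof}

\subsection{The embedding theorems}

From now on in this section, $\varphi:\calp\to\calq$ is a morphism of connected operads and $\calp$ is of finite type.

\begin{theorem}\label{thm:single}
For a $\calp$-algebra $A$, the following statements are equivalent.
\begin{enumerate}
\item $A$ is $\varphi$-special.
\item $A\ot\frakm$ is $\varphi$-special.
\item Every finite-dimensional nilpotent subalgebra of $A\ot\frakm$ is $\varphi$-special.
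\end{enumerate}
\end{theorem}

\begin{proof}
If $A$ embeds in a $\calq$-algebra $B$, then $A\ot\frakm$ embeds in the $\calq$-algebra $B\ot\frakm$. So (a) implies (b). Statements (b) and (c) are equivalent by Lemma~\ref{le:local}, since $U$ commutes with filtered colimits.

Assume (b), and let $a\in A$ vanish in $U(A)$. By naturality of $\iota$ with respect to the map of right modules $\varphi$, the element $a\ot[1]$ vanishes in $U(A\ot\frakm)$. Hence $a\ot[1]=0$, and $a=0$.
\end{proof}

Thus a class of special algebras is determined by its finite-dimensional nilpotent members.

\begin{coro}
Let $\varphi':\calp\to\calq'$ be a second morphism of connected operads. If every finite-dimensional nilpotent $\varphi$-special algebra is $\varphi'$-special, then every $\varphi$-special algebra is $\varphi'$-special.
\end{coro}

\begin{proof}
Apply Theorem~\ref{thm:single} first to $\varphi$ and then to $\varphi'$.
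\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:single} shows that (\ref{it:nil}) implies (\ref{it:all}).

Assume (\ref{it:all}), and let $\widetilde A\to A$ be a central extension with kernel $\bfk c$. Let $I\subseteq U(\widetilde A)$ be the span of the elements
$$\nu[c,a_2,\dots,a_m],\qquad m\geq2,\quad \nu\in\calq(m),\quad a_j\in\widetilde A.$$
This is an ideal, and $I+\bfk c$ is the ideal generated by the image of $c$. Hence $c$ is central in $U(\widetilde A)/I$, and the quotient of $U(\widetilde A)/I$ by $\bfk c$ is $U(A)$.

We claim that the image of $c$ does not lie in $I$. The subspace $c\ot\ker\lambda$ of $\widetilde A\ot\frakm$ consists of central elements, so we may form the $\calp$-algebra
$$B=(\widetilde A\ot\frakm)/(c\ot\ker\lambda).$$
Consider the linear map
$$U(\widetilde A)\stackrel{\iota}{\longrightarrow}U(\widetilde A\ot\frakm)\longrightarrow U(B).$$
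If $m\geq2$ and $\mathbf e\in X_m$, then $e_1\neq1$, so $c\ot[e_1]$ vanishes in $B$. By Eq.~\eqref{eq:i}, the map therefore kills $I$. It sends $c$ to $c\ot[1]$. This element is nonzero in $B$, and hence nonzero in $U(B)$ by (\ref{it:all}). The claim follows.

So $U(\widetilde A)/I$ is a central extension of $U(A)$ by $\bfk$. The map from $\widetilde A$ to its pullback along $A\to U(A)$ is bijective on the kernel and on the quotient, hence is an isomorphism. This proves (\ref{it:cent}).

Finally, assume (\ref{it:cent}). We prove (\ref{it:nil}) by induction on the dimension. Let $\widetilde A\neq0$ be finite-dimensional and nilpotent. Let $c$ be a nonzero value of an operation of the largest arity that does not vanish on $\widetilde A$. Then $c$ is central. By induction, $A=\widetilde A/\bfk c$ embeds in $U(A)$. By (\ref{it:cent}), $\widetilde A$ is the inverse image of $A$ in a central extension of the $\calq$-algebra $U(A)$. So $\widetilde A$ is $\varphi$-special.
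\end{proof}

\section{Bisuccessors and nilpotent algebras}\label{sec:app}

We return to the morphism $\calp\to\su(\calp)$, where $\calp$ is a binary operad with a finite-dimensional space of generators.

\subsection{Nilpotent algebras that cannot be split}

\begin{theorem}\label{thm:dichotomy}
Exactly one of the following statements holds.
\begin{enumerate}
\item Every $\calp$-algebra embeds in a split $\calp$-algebra.
\item\label{it:bad} Some finite-dimensional nilpotent $\calp$-algebra embeds in no split $\calp$-algebra, of any dimension.
\end{enumerate}
The second statement holds as soon as one $\calp$-algebra has a nonzero constant.
\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{le:split}.
\end{proof}

The operads of associative and of Lie algebras satisfy the first statement. To establish the second for a given operad, we are free to test a simple algebra. Recall from~\cite{BBGN} that pre-Jordan, prealternative, pre-Poisson and Zinbiel algebras are the algebras over the bisuccessors of the operads of Jordan, alternative, Poisson and commutative algebras.

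\begin{coro}\label{co:examples}
There is a finite-dimensional nilpotent Jordan (resp.\ alternative, Poisson, commutative) algebra that embeds in no pre-Jordan (resp.\ prealternative, pre-Poisson, Zinbiel) algebra.
\end{coro}

\begin{proof}
In each case we exhibit a unital algebra $A$ whose unit $u$ is a constant. Let $\delta:A\to M$ be a derivation. We use the Peirce decomposition of $A\oplus M$ with respect to the idempotent $u$, for which see~\cite{Sc}.

For Jordan algebras, let $A$ be the split Albert algebra. Since $\delta u=2u\circ\delta u$, the element $\delta u$ lies in the Peirce space $M_{1/2}$. The Peirce relations give
$$(a\circ b)\circ x=a\circ(b\circ x)+b\circ(a\circ x),\qquad a,b\in A,\quad x\in M_{1/2}.$$
So $a\mapsto 2a\circ(-)$ is a unital homomorphism from $A$ to the special Jordan algebra $\End(M_{1/2})^+$. The algebra $A$ is simple and, by Albert's theorem, not special~\cite{Sc}. Hence $M_{1/2}=0$ and $\delta u=0$.

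For alternative algebras, let $A$ be the split octonion algebra. The equation $\delta u=u\,\delta u+(\delta u)u$ puts $\delta u$ in $M_{10}\oplus M_{01}$. The Peirce relation $M_{10}A=0$ shows that the associator $(x,a,b)$ vanishes for $x\in M_{10}$ and $a,b\in A$. The associator is alternating, so $(ab)x=a(bx)$. We obtain a unital homomorphism $A\to\End(M_{10})$. Since $A$ is simple and not associative, $M_{10}=0$. In the same way $M_{01}=0$, so $\delta u=0$.

For commutative and Poisson algebras, let $A=\bfk$, with zero bracket in the second case. Multiplying $\delta u=2u\,\delta u$ by $u$ gives $u\,\delta u=0$, and hence $\delta u=0$.
\end{proof}

\begin{remark}
A Rota-Baxter operator $T$ of weight zero on a $\calp$-algebra defines a second $\calp$-algebra structure, with operations $\omega(x,Ty)+\omega(Tx,y)$. This structure is split by its two summands. So the algebras in Corollary~\ref{co:examples} are not subalgebras of any structure obtained in this way.
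\end{remark}

\subsection{Commutative algebras and Zinbiel algebras}

For commutative algebras, constants are the only obstruction. The proof adjoins primitives, as in Chen's theory of iterated integrals~\cite{Ch}. For a commutative algebra $A$, write $A^+=\bfk\oplus A$. The constants of $A$ form the kernel of the K\"ahler differential $d:A\to\Omega^1_{A^+/\bfk}$.

\begin{theorem}\label{thm:zinb}
A commutative algebra $A$ embeds in a Zinbiel algebra, endowed with the symmetrized product, if and only if $d:A\to\Omega^1_{A^+/\bfk}$ is injective.
\end{theorem}

\begin{proof}
The condition is necessary by Lemma~\ref{le:split}. Conversely, let $\delta:A\to M$ be an injective derivation, extended to $A^+$ by $\delta1=0$. Choose elements $m_i\in M$ whose classes form a basis of $M/\delta A$, and take one variable $y_i$ for each. Put
$$A_1^+=A^+\ot\bfk[y_i],\qquad M_1=M\ot\bfk[y_i],$$
and let $A_1$ be the ideal generated by $A$ and the $y_i$. Define a derivation $\delta_1:A_1^+\to M_1$ by
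$$\delta_1(a\ot p)=\delta a\ot p+\sum_i am_i\ot\frac{\partial p}{\partial y_i}.$$
It extends $\delta$, and $M\subseteq\delta_1(A_1)$.

Let $F\neq0$ be killed by $\delta_1$, and write $F=F_0+\dots+F_r$ by degree in the $y_i$, with $F_r\neq0$. The component of degree $r$ gives $(\delta\ot\id)F_r=0$, so $F_r\in\bfk[y_i]$. If $r\geq1$, the component of degree $r-1$ gives
$$(\delta\ot\id)F_{r-1}+\sum_i m_i\ot\frac{\partial F_r}{\partial y_i}=0.$$
Projecting to $(M/\delta A)\ot\bfk[y_i]$, we find that all partial derivatives of $F_r$ vanish, which is impossible. Hence $F\in\bfk$, and $\delta_1$ is injective on $A_1$.

Start with $\delta=d$, repeat this construction countably many times, and take the union. We obtain a commutative algebra that contains $A$ and has a bijective derivation. By Lemma~\ref{le:split}, it comes from a Zinbiel algebra.
\end{proof}

In the commutative case a small nilpotent example can be written down. It is of the type introduced by Reiffen~\cite{Re} to disprove the Poincar\'e lemma on singular spaces, and it also appears in Gabber's construction~\cite{MS}.

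\begin{exam}
Let $f=x^5+y^5+x^2y^2$, and let $A$ be the maximal ideal of
$$\bfk[x,y]\big/\big((5x^4+2xy^2,\ 5y^4+2x^2y)+(x,y)^6\big).$$
The two displayed polynomials are the partial derivatives of $f$, so $df=0$. Consider the linear form on $\bfk[x,y]$ that takes the value $2$ on $x^5$ and on $y^5$, the value $-5$ on $x^2y^2$, and the value $0$ on all other monomials. It kills every monomial multiple of either partial derivative, and it kills $(x,y)^6$. Its value on $f$ is $-1$. So $f\neq0$ in $A$, and the nilpotent algebra $A$ embeds in no Zinbiel algebra.

This contradicts the assertion of~\cite{AK} that every nilpotent commutative algebra has such an embedding. Theorem~\ref{thm:zinb} gives the exact condition.
\end{exam}

\end{document}
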